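\documentclass[10pt,leqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\o{\Omega}
\def\io{\int_{\Omega}}
\def\dd{\mathrm{d}}
\def\rH{\mathrm{H}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}

\title{Fully nontrivial solutions to elliptic systems with couplings of arbitrary sign and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for solutions without zero components to the subcritical system
$$-\Delta u_i+\lambda_iu_i=\sum_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i\ \text{ in }\o,\qquad i=1,\ldots,\ell,$$
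where $(\beta_{ij})$ is symmetric with positive diagonal. We impose no block structure and no restriction on the signs or sizes of the other entries. For $1<p<2$ we show that, in every smooth bounded domain, such a solution exists for a dense set of matrices. On an open set of matrices it is forced to change sign. For $p>2$ we obtain a nonnegative one for every matrix. We also weaken the condition under which Clapp and Pistoia proved that least energy block-wise nontrivial solutions are fully nontrivial.
\end{abstract}

\section{Introduction}

The subject of this paper is the weakly coupled system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u_i+\lambda_iu_i=\sum\limits_{j=1}^\ell\beta_{ij}|u_j|^p|u_i|^{p-2}u_i,\\
u_i\in H,\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
where $p>1$, $\o\subset\r^N$ is open, $N\geq3$, and $H$ stands for $H_0^1(\o)$ or $D_0^{1,2}(\o)$. Our basic hypotheses are:
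\begin{itemize}
\item[$(A_1)$] $\|v\|_i^2:=\io(|\nabla v|^2+\lambda_iv^2)$ defines an equivalent norm on $H$ for each $i$;
\item[$(A_2)$] $H$ is compactly embedded in $L^{2p}(\o)$;
\item[$(B_0)$] $B=(\beta_{ij})$ is symmetric and $\beta_{ii}>0$ for each $i$.
\end{itemize}
The components $u_i$ and $u_j$ cooperate if $\beta_{ij}>0$ and compete if $\beta_{ij}<0$. A solution is \emph{fully nontrivial} if none of its components vanishes identically. Nonzero solutions with a vanishing component are called \emph{semitrivial}. There are many of them, and the difficulty lies in avoiding them.

Purely competitive systems are treated in \cite{cs}, and purely cooperative ones with $p<2$ in \cite{ot}. For cubic systems in which both kinds of interaction occur we refer to \cite{lw,st,ww}. The work closest to ours is that of Clapp and Pistoia \cite{cp}, who assume in addition that
\begin{itemize}
\item[$(B_1)$] the indices split into blocks $I_1,\ldots,I_q$, with $\beta_{ij}\geq0$ if $i,j$ lie in the same block and $\beta_{ij}\leq0$ otherwise.
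\end{itemize}
They minimize the energy among the functions which are nonzero in each block and satisfy one Nehari identity per block. The minimizers solve \eqref{eq:system} and are called \emph{least energy block-wise nontrivial solutions}. Write
$$\beta_*:=\min_h\max_{i\in I_h}\beta_{ii},\qquad\beta^h:=\max_{i,j\in I_h}\beta_{ij}.$$
For $p<2$, \cite[Theorem 1.2]{cp} asserts that these solutions are fully nontrivial if, for a constant $C_*$ independent of $B$ and for every $h$,
\begin{equation}\tag{$B_2$}
\min_{i,j\in I_h,\ i\neq j}\beta_{ij}\,\Big(\frac{\beta_*}{\beta^h}\Big)^{\frac{p}{p-1}}>C_*(|I_h|-1)^{\frac{2p}{p-1}}\sum_{i\in I_h,\ k\notin I_h}|\beta_{ik}|.
\end{equation}
Thus the competition has to be weak. Clapp and Soares \cite{cso} took this approach further in $\r^N$ by means of symmetries. For the critical exponent in bounded domains, Tavares, You and Zou \cite{tyz} treated competition between blocks which is either weak, or strong with comparable coefficients, and they asked what happens in between. As far as we know, every existence result for mixed couplings with $p<2$ in a general domain requires a block decomposition and restricts the size of the couplings.

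Our main result needs neither, at the price of an arbitrarily small change of the matrix. For $s\in\r^\ell$ set
$$B_s:=(\beta_{ij}+s_i+s_j).$$

\begin{theorem}\label{thm:main}
Let $\o$ be a bounded domain of class $C^2$, $H=H_0^1(\o)$ and $1<p<\min\{2,\frac{N}{N-2}\}$. Assume $(A_1)$ and $(B_0)$. For every $\eps>0$ there is $s\in\r^\ell$ with $|s|<\eps$ such that \eqref{eq:system} with the matrix $B_s$ has a fully nontrivial solution. Each of its components is nonnegative or has norm less than $\eps$.

In particular, the matrices for which \eqref{eq:system} has a fully nontrivial solution are dense among all those satisfying $(B_0)$.
\end{theorem}

The sign-changing components cannot be dispensed with.

\begin{theorem}\label{thm:example}
Let $\o$, $H$ and $p$ be as in Theorem \ref{thm:main}. Assume $(A_1)$, $\ell=3$ and $\lambda_1=\lambda_2=\lambda_3$. There is a nonempty open set of matrices satisfying $(B_0)$ for which \eqref{eq:system} has no nonnegative fully nontrivial solution.
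\end{theorem}

For $p>2$ neither a perturbation nor a change of sign is needed.

\begin{theorem}\label{thm:super}
If $p>2$ and $(A_1)$, $(A_2)$, $(B_0)$ hold, then \eqref{eq:system} has a nonnegative fully nontrivial solution.
\end{theorem}

The analogous statement is false for $p=2$, even in the cooperative case; see \cite{bhw}. For $p<2$ we speak of nonnegative rather than positive solutions, because competition may produce dead cores \cite{tvy}.

Our last result concerns a fixed matrix and least energy solutions.

\begin{theorem}\label{thm:least}
Let $1<p<2$ and assume $(A_1)$, $(A_2)$, $(B_0)$, $(B_1)$. There is a constant $C$, independent of $B$, with the following property. If
\begin{equation}\label{eq:B2'}
\min_{j\in I_h,\ j\neq i}\beta_{ij}\,\Big(\frac{\beta_*}{\beta^h}\Big)^{\frac{p}{2(p-1)}}>C(|I_h|-1)^{\frac{2-p}{2(p-1)}}\sum_{k\notin I_h}|\beta_{ik}|
\end{equation}
whenever $i\in I_h$ and $|I_h|\geq2$, then every least energy block-wise nontrivial solution is fully nontrivial.
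\end{theorem}

As $\beta_*\leq\beta^h$, condition \eqref{eq:B2'} is weaker than $(B_2)$ with $C_*=C$.

One would like Theorem \ref{thm:main} to hold with $s=0$. We have not been able to prove or disprove this, and we do not know whether the exceptional matrices form a null set. The main obstacle comes from semitrivial solutions with $u_a=0$ for which $\sum_j\beta_{aj}|u_j|^p$ is nonpositive but touches zero. The method also leaves out the case $p=2$.

The proof of Theorem \ref{thm:main} uses the homology of sublevel sets relative to the subspaces $\{u_i=0\}$. We perturb the energy by functions of $\ell$ coupling integrals, so that every critical point solves the system for a nearby matrix. Near a solution with $u_a=0$, we show that cycles can be deformed until $u_a\geq0$. If there were no fully nontrivial solutions, this would hold globally, and a Borsuk--Ulam argument would force the homology to vanish. But it does not vanish.

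Several ingredients have well known ancestors. The dominance of the coupling term over the quadratic one for a small component is the basis of \cite{ot,cp}. Small sign-changing solutions of even sublinear problems go back to Clark \cite{cl}. Letting a parameter vary is in the spirit of Struwe's monotonicity trick \cite{s}. Lemma \ref{lem:projection} plays the role of the $H^1$ versus $C^1$ principle of Brezis and Nirenberg \cite{bn}, and Lemma \ref{lem:borsuk} adapts the proof of the Borsuk--Ulam theorem by the transfer sequence \cite[Section 2.B]{h}.

The setting is introduced in Section \ref{sec:variational} and the local analysis is carried out in Section \ref{sec:local}. Theorem \ref{thm:main} is proved in Section \ref{sec:existence}, Theorems \ref{thm:example} and \ref{thm:super} in Section \ref{sec:nonnegative}, and Theorem \ref{thm:least} in Section \ref{sec:least}.

\section{The variational setting}\label{sec:variational}

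In this section $p>1$ is arbitrary and we assume only $(A_1)$, $(A_2)$ and $(B_0)$. Let $\cH:=H^\ell$, with norm $\|u\|^2:=\sum_i\|u_i\|_i^2$, and let $Z_i:=\{u\in\cH:u_i=0\}$. The scalar product of $\|\cdot\|_i$ is denoted by $\langle\cdot,\cdot\rangle_i$, and the $L^r$-norm by $|\cdot|_r$.

Let $F\subset\{1,\ldots,\ell\}$ be the set of components which are allowed to change sign. Put
$$\rho_i:=\begin{cases}|u_i|^p&\text{if }i\in F,\\ (u_i^+)^p&\text{if }i\notin F,\end{cases}\qquad\qquad\theta_i(u):=\frac1p\io\rho_i\sum_{j=1}^\ell\rho_j.$$
Then $\theta(u)$ lies in $Q:=[0,\infty)^\ell$. Given $\delta,R>0$, let $\cP$ be the convex set of all nonnegative $\psi\in C^1(Q)$ which have compact support in $\{|\theta|<R\}$ and satisfy $\max|\nabla\psi|<\delta$. Distances in $\cP$ are measured in the $C^1$-norm. For $\psi\in\cP$ define
$$\cJ^F_\psi(u):=\frac12\|u\|^2-\frac1{2p}\sum_{i,j=1}^\ell\beta_{ij}\io\rho_i\rho_j-\psi(\theta(u)).$$
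We omit $F$ when it is clear. Since $\sum_is_i\theta_i=\frac1{2p}\sum_{i,j}(s_i+s_j)\io\rho_i\rho_j$, we have
\begin{equation}\label{eq:gradient}
\partial_i\cJ_\psi(u)v=\langle u_i,v\rangle_i-\io f_i(u)v,\qquad f_i(u):=\frac1p\,\frac{d\rho_i}{du_i}\sum_{j=1}^\ell(\beta_{ij}+s_i+s_j)\rho_j,
\end{equation}
where $s=\nabla\psi(\theta(u))$. So a critical point of $\cJ^F_\psi$ has $u_i\geq0$ for $i\notin F$, and it solves \eqref{eq:system} with a matrix $B_s$, $|s|<\delta$. A critical point at a positive level is nonzero, because $\cJ_\psi(0)\leq0$.

The gradient $\nabla\cJ_\psi$ is a compact perturbation of the identity and is uniformly continuous on bounded sets. Its $i$-th component vanishes on $Z_i$. Note also that any set on which $|\theta|$ and $\cJ_\psi$ are bounded from above is bounded in $\cH$.

Let $S(X)$ be the singular chain complex of $X$ with coefficients in $\mathbb Z_2$. For $c>0$ and $\psi_0\leq\psi_1$ in $\cP$ consider the open sets $X_0\subset X_1$ given by $X_m:=\{\cJ^F_{\psi_m}<c\}$, and define
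$$D=D^F_c(\psi_0,\psi_1):=S(X_1)\Big/\Big(S(X_0)+\sum_{i=1}^\ell S(X_1\cap Z_i)\Big).$$
A basis of $D$ is formed by the singular simplices of $X_1$ which lie neither in $X_0$ nor in any $Z_i$. We say that a homology class is \emph{carried} by a set if it has a representative all of whose simplices lie in that set. We use three standard facts.
\begin{itemize}
\item Deforming a cycle within $X_1$, so that $X_0$ and each $Z_i$ are preserved, does not change its class.
\item By barycentric subdivision, we may assume that each simplex of a cycle lies in a member of a given open cover.
\item For $\psi_0\leq\psi_1\leq\psi_2$ there is an exact sequence
\begin{equation}\label{eq:exact}
0\to D_c(\psi_0,\psi_1)\to D_c(\psi_0,\psi_2)\to D_c(\psi_1,\psi_2)\to0.
\end{equation}
\end{itemize}

We shall often \emph{proceed in small steps}, in the following sense. Suppose that $\psi_1-\psi_0=\phi_1+\phi_2$, where $\phi_1,\phi_2$ are nonnegative $C^1$-functions. For large $m$ we may pass from $\psi_0$ to $\psi_1$ within $\cP$ by adding alternately $\phi_1/m$ and $\phi_2/m$. Both ends of each step are then as close as we wish to one point of the compact segment $[\psi_0,\psi_1]$. By \eqref{eq:exact}, if $\rH_k(D)=0$ for every step, then $\rH_k(D_c(\psi_0,\psi_1))=0$.

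\begin{lemma}\label{lem:class}
There exist $c,M>0$ and a compact set $E_0\subset Q$, independent of $\delta$ and $R$, such that $\rH_\ell(D^\emptyset_c(0,\psi))\neq0$ for every $\psi\in\cP$ with $\psi\geq M$ on $E_0$.
\end{lemma}

\begin{proof}
Choose $r,c>0$ such that $\cJ_0\geq c$ on the sphere $\|u\|=r$. Take nonnegative $\omega_1,\ldots,\omega_\ell\in H$ with disjoint supports and $\|\omega_i\|_i=1$, and consider the simplex
$$\Delta:=\Big\{(t_1\omega_1,\ldots,t_\ell\omega_\ell):t_i\geq0,\ \sum_it_i\leq t_*\Big\}.$$
As $\beta_{ii}>0$, we can fix $t_*>r\sqrt\ell$ so that $\cJ_0<0$ on the face $\sum_it_i=t_*$. Each of the other faces lies in some $Z_i$. Set $M:=\max_\Delta\cJ_0$ and $E_0:=\theta(\Delta)$.

If $\psi\geq M$ on $E_0$, then $\cJ_\psi\leq0$ on $\Delta$, so $\Delta$ is a cycle of $D^\emptyset_c(0,\psi)$. The map $\pi(u):=(\|u_1\|_1,\ldots,\|u_\ell\|_\ell)$ omits the value $x_0:=\frac r{\sqrt\ell}(1,\ldots,1)$ on $\{\cJ_0<c\}$ and on every $Z_i$. Hence it induces a homomorphism from $\rH_\ell(D^\emptyset_c(0,\psi))$ to $\rH_\ell(\r^\ell,\r^\ell\smallsetminus\{x_0\})$. This homomorphism sends the class of $\Delta$ to the generator.
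\end{proof}

\begin{lemma}\label{lem:localization}
Let $\psi\in\cP$, $c>0$, and let $E\subset Q$ be compact. Let $\cO\subset\cH$ be an open set which contains every critical point $u$ of $\cJ_\psi$ with $\cJ_\psi(u)=c$ and $\theta(u)\in E$. There is $\eta>0$ such that, if $\psi_0\leq\psi_1$ in $\cP$ are $\eta$-close to $\psi$ and coincide outside $E$, then every homology class of $D_c(\psi_0,\psi_1)$ is carried by $\cO$.
\end{lemma}

\begin{proof}
If $w\in X_1\smallsetminus X_0$, then $\theta(w)\in E$ and $|\cJ_\psi(w)-c|\leq\eta$. Hence $\|w\|\leq M_1$, with $M_1$ independent of $\eta\leq1$. By compactness there is $\gamma>0$ such that
\begin{equation}\label{eq:ps}
\|w\|\leq M_1,\quad\theta(w)\in E,\quad|\cJ_\psi(w)-c|\leq\gamma,\quad\|\nabla\cJ_\psi(w)\|\leq3\gamma\quad\Longrightarrow\quad w\in\cO.
\end{equation}
Let $\zeta:\cH\to[0,1]$ be continuous, with $\zeta(u)=0$ if $\|u\|\geq M_1+2$ or $\|\nabla\cJ_\psi(u)\|\leq\gamma$, and $\zeta(u)=1$ if $\|u\|\leq M_1+1$ and $\|\nabla\cJ_\psi(u)\|\geq2\gamma$. The maps
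$$\Phi_t(u):=u-t\zeta(u)\nabla\cJ_\psi(u)$$
preserve each $Z_i$. Fix $t_0>0$ such that $\|\Phi_t(u)-u\|\leq1$ and $\|\nabla\cJ_\psi(\Phi_t(u))-\nabla\cJ_\psi(u)\|\leq\gamma/4$ for all $u$ and $t\in[0,t_0]$. Then take $\eta<\min\{1,\gamma,t_0\gamma^2/4\}$ so small that $\|\nabla\cJ_{\psi_m}-\nabla\cJ_\psi\|\leq\gamma/4$ on the ball of radius $M_1+3$. We get
$$\frac{d}{dt}\cJ_{\psi_m}(\Phi_t(u))\leq-\frac{\gamma^2}2\zeta(u),\qquad m=0,1,\quad t\in[0,t_0].$$
In particular, $\Phi_t$ preserves $X_0$ and $X_1$.

Let $u\in X_1$ and suppose that $w:=\Phi_{t_0}(u)\notin X_0$. Then
$$c\leq\cJ_{\psi_0}(w)<c+2\eta-\tfrac12t_0\gamma^2\zeta(u),$$
so $\zeta(u)<1$. As $\|u\|\leq M_1+1$, this gives $\|\nabla\cJ_\psi(u)\|<2\gamma$, and \eqref{eq:ps} yields $w\in\cO$. Thus $\Phi_{t_0}(X_1)\subset X_0\cup\cO$, and the claim follows by subdivision.
\end{proof}

\section{The functional near a semitrivial solution}\label{sec:local}

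In this section and the next one we assume the hypotheses of Theorem \ref{thm:main}. We write $\dd(x):=\mathrm{dist}(x,\partial\o)$. Let $\cK$ be the set of nonzero solutions $u$ of \eqref{eq:system} with some matrix $B_s$, $|s|\leq\delta$, which satisfy $|\theta(u)|\leq R$. Here $\theta$ is computed with $\rho_i=|u_i|^p$; at the critical points of $\cJ^F_\psi$ this agrees with the previous definition.

\begin{lemma}\label{lem:hopf}
The set $\cK$ is compact in $C^1(\overline\o)^\ell$. There exist $\eps_0,\mu>0$ such that
\begin{equation}\label{eq:hopf}
\sum_{i=1}^\ell u_i^+\geq\mu\,\dd\quad\text{in }\o
\end{equation}
whenever $u\in\cK$ and, for each $i$, either $u_i\geq0$ or $\theta_i(u)\leq\eps_0$.
\end{lemma}

\begin{proof}
The set $\cK$ is bounded in $L^{2p}$, hence in $\cH$. It is bounded away from zero because $\|u\|^2\leq C\|u\|^{2p}$ on $\cK$. Since $2p<\frac{2N}{N-2}$, the usual bootstrap bounds it in $W^{2,r}$ for every finite $r$. Compactness follows.

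If the second assertion were false, there would be $u^n\in\cK$ violating it with $\eps_0=\mu=1/n$. A subsequence converges in $C^1$ to some $u\in\cK$, whose components are nonnegative. As $|f_i(u)|\leq C|u|^{2p-1}$, the sum $U:=\sum_iu_i$ satisfies $-\Delta U+C'U\geq0$. By Hopf's lemma $U\geq\mu'\dd$ for some $\mu'>0$. Since $|u^n-u|\leq o(1)\,\dd$, this is a contradiction.
\end{proof}

Our next step is to pass from $\cH$ to the $C^1$-topology without raising the energy. Choose $C_0$ such that $|f_i(z+y)|\leq C_0(|z|^{2p-1}+|y|^{2p-1})$ for all $z,y\in\r^\ell$, $|s|\leq\delta$ and $F$. Set $M_2:=1+\sup_{u\in\cK}|u|_\infty$, $L:=C_0M_2^{2p-1}$ and
$$\cC:=\{u\in\cH:|-\Delta u_i+\lambda_iu_i|\leq L\text{ for every }i\}.$$
This convex set contains $\cK$ and is compact in $C^1(\overline\o)^\ell$. So the topologies of $\cH$ and $C^1$ coincide on it. Let $T:\cH\to\cC$ be the nearest point projection. It is continuous, acts on each component separately, and preserves each $Z_i$.

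\begin{lemma}\label{lem:projection}
Let $K\subset\cK$ be compact and let $\cW$ be a neighborhood of $K$ in $\cC$. There is an open neighborhood $\cO$ of $K$ in $\cH$ such that $T(\cO)\subset\cW$ and
$$t\mapsto\cJ^F_\psi\big((1-t)u+tTu\big)$$
is nonincreasing in $[0,1]$ for all $u\in\cO$, $\psi\in\cP$ and $F$.
\end{lemma}

\begin{proof}
Write $z:=Tu$ and $y:=u-z$. If $\cO$ is small, then $z\in\cW$, $|z|_\infty\leq M_2$ and $\|y\|$ is small. Let $w_i\in H$ solve $-\Delta w_i+\lambda_iw_i=L\,\mathrm{sign}\,y_i$. The variational inequality for the projection gives
$$\langle z_i,y_i\rangle_i\geq\langle w_i,y_i\rangle_i=L\io|y_i|.$$
Since $|f_i(z+ty)|\leq L+C_0t^{2p-1}|y|^{2p-1}$, we derive from \eqref{eq:gradient} that
$$\frac d{dt}\cJ_\psi(z+ty)\geq t\|y\|^2-Ct^{2p-1}\|y\|^{2p}\geq0\qquad\text{for }t\in[0,1],$$
as claimed.
\end{proof}

The following lemma is where $p<2$ is used. It allows us to make a small component nonnegative, at a cost which is paid by an arbitrarily small increase of its couplings.

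\begin{lemma}\label{lem:contraction}
Let $a\in F$, $\psi\in\cP$, $\sigma>0$ and $k\geq0$. Let $K\subset\cK\cap Z_a$ be a compact set whose elements satisfy \eqref{eq:hopf}, and let $\cV$ be a neighborhood of $K$ in $\cH$. There exist a neighborhood $\cW$ of $K$ in $\cC$ and $\eta>0$ with the following property.

For every compact polyhedron $P$ of dimension at most $k$ and every continuous $g:P\to\cW$ there is a homotopy $g_t:P\to\cV$, $t\in[0,1]$, with $g_0=g$, such that
\begin{itemize}
\item[$(i)$] only the $a$-th component depends on $t$, and $g_t=g$ on $g^{-1}(Z_a)$;
\item[$(ii)$] the $a$-th component of $g_1$ is nonnegative;
\item[$(iii)$] $\cJ_{\psi'}(g_t)-\sigma\theta_a(g_t)\leq\cJ_{\psi'}(g)$ on $P$, for every $\psi'\in\cP$ which is $\eta$-close to $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=(y,v)$, where $v=u_a$ and $y$ collects the other components. We work in a closed neighborhood of $K$ in $\cC$ on which $\sum_{j\neq a}u_j^+\geq\mu\dd/2$. With $s:=\nabla\psi(\theta(y,0))$, define
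$$\Theta:=\sum_{j\neq a}\rho_j,\qquad W:=\sum_{j\neq a}(\beta_{aj}+s_a+s_j)\rho_j,\qquad w:=\frac W\Theta,\qquad m(v):=\frac1p\io\Theta|v|^p.$$
Then $\Theta\geq\mu_1\dd^p$ for a constant $\mu_1>0$. Division by $\dd$ maps $C^1_0(\overline\o)$ continuously into $C(\overline\o)$. Hence $w\in C(\overline\o)$ depends continuously on $u$. By compactness, the functions $w$ are equicontinuous and bounded by a constant $\Lambda$. Fix $\kappa\in(0,\frac12)$ with $(\Lambda+5)\kappa\leq\sigma/2$.

\smallskip
1) \emph{An expansion.} Let $v\in H$ satisfy $|v|\leq\nu\dd$. Then $\io|v|^{2p}\leq C\nu^pm(v)$. When passing from $(y,0)$ to $(y,v)$, the quantity $\theta_a$ increases by $m(v)+\frac1p\io|v|^{2p}$, and $\theta_j$, $j\neq a$, increases by $\frac1p\io\rho_j|v|^p$. As $\nabla\psi$ is uniformly continuous, we can fix $\nu$ and $\eta$ so small that
\begin{equation}\label{eq:expansion}
\Big|\cJ_{\psi'}(y,v)-\cJ_{\psi'}(y,0)-\frac12\|v\|_a^2+\frac1p\io W|v|^p\Big|\leq\kappa\,m(v)
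\end{equation}
for all such $v$ and all $\psi'$ which are $\eta$-close to $\psi$.

\smallskip
2) \emph{Choice of a nonnegative function.} Let $C_p$ be a constant such that
\begin{equation}\label{eq:elementary}
\big||\xi+\xi'|^p-|\xi|^p-|\xi'|^p\big|\leq C_p\big(|\xi|^{p-1}|\xi'|+|\xi||\xi'|^{p-1}\big)\qquad\text{for }\xi,\xi'\in\r.
\end{equation}
Fix $\gamma>0$ with $C_p(\gamma^{(p-1)/p}+\gamma^{1/p})\leq\kappa$, and an integer $n_0>(k+1)/\gamma$. By equicontinuity and the smoothness of $\partial\o$, there is $r>0$, independent of $u$, such that $\{w>\max w-\kappa\}$ contains $n_0$ disjoint closed balls of radius $r$ at distance at least $r$ from $\partial\o$. If $v\neq0$, one of these balls, say $\mathsf B$, satisfies
\begin{equation}\label{eq:ball}
\min_{\mathsf B}w>\max w-\kappa,\qquad\int_{\mathsf B}\Theta|v|^p<\frac{\gamma}{k+1}\io\Theta|v|^p.
\end{equation}
For a fixed ball, these are open conditions on $u$.

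Now let $g=(y,v):P\to\cW$ be given, where $\cW$ will be specified below. The set $P_0:=\{x\in P:v(x)\neq0\}$ is metrizable and has covering dimension at most $k$. So it has a locally finite partition of unity $(\zeta_\alpha)$ with two properties. At most $k+1$ of the $\zeta_\alpha$ are nonzero at any point, and for each $\alpha$ there is a ball $\mathsf B_\alpha$ as above for which \eqref{eq:ball} holds wherever $\zeta_\alpha\neq0$.

Let $\vp_\alpha\in C_c^\infty(\mathsf B_\alpha)$ be a translate of one fixed nonnegative, nonzero function. On $P_0$, let $\vp$ be the positive multiple of $\sum_\alpha\zeta_\alpha\vp_\alpha$ for which
$$m(\vp)=m(v)=:m.$$
Some $\zeta_\alpha$ is at least $\frac1{k+1}$, and $\Theta\geq\mu_1r^p$ on the balls. Therefore $\|\vp\|_{C^1}\leq Cm^{1/p}$, with $C$ independent of $P$ and $g$. Setting $\vp:=0$ on $P\smallsetminus P_0$ we obtain a continuous map $P\to H$. By \eqref{eq:ball},
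\begin{equation}\label{eq:phi}
\frac1p\io W\vp^p\geq\frac1p\io W|v|^p-\kappa m,\qquad\int_{\{\vp>0\}}\Theta|v|^p\leq\gamma\,pm.
\end{equation}

\smallskip
3) \emph{The homotopy.} Define
$$v_t:=(1-t)^{1/p}v+t^{1/p}\vp,\qquad g_t:=(y,v_t).$$
Properties $(i)$ and $(ii)$ are clear. Since $K\subset Z_a$, the function $v$ is small in $C^1$ when $\cW$ is small. As $p<2$, we may therefore choose $\cW$, independently of $P$ and $g$, so that
$$g_t\in\cV,\qquad|v_t|\leq\nu\dd,\qquad\|\vp\|_a^2\leq Cm^{2/p}\leq\kappa m.$$
From $(1-t)^{2/p}+t^{2/p}\leq1$ and the Cauchy--Schwarz inequality we get $\|v_t\|_a^2\leq\|v\|_a^2+\kappa m$. Moreover, \eqref{eq:elementary}, \eqref{eq:phi} and H\"older's inequality yield
$$\frac1p\io\Theta\,\big||v_t|^p-(1-t)|v|^p-t\vp^p\big|\leq\kappa m.$$
It follows that $|m(v_t)-m|\leq\kappa m$ and, by \eqref{eq:phi}, that
$$\frac1p\io W|v_t|^p\geq\frac1p\io W|v|^p-(\Lambda+1)\kappa m.$$
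Applying \eqref{eq:expansion} to $v$ and to $v_t$ we conclude that
$$\cJ_{\psi'}(g_t)-\cJ_{\psi'}(g)\leq(\Lambda+5)\kappa m\leq\frac\sigma2\,m\leq\sigma\,m(v_t)\leq\sigma\theta_a(g_t).$$
This is $(iii)$.
\end{proof}

\section{Existence of a fully nontrivial solution}\label{sec:existence}

Let $a\in F$, and let $e:\cH\to\cH$ be the continuous map which replaces $u_a$ by $|u_a|$. It preserves every $\cJ^F_\psi$ and every $Z_i$. So it induces an idempotent chain map on each complex $D=D^F_c(\psi_0,\psi_1)$, and its kernel $D^-$ is a direct summand of $D$. The complexes $D^-$ also fit into exact sequences \eqref{eq:exact}. Note that $\rH_k(D^-)=0$ if and only if $e_*$ is the identity on $\rH_k(D)$.

\begin{lemma}\label{lem:borsuk}
Let $a\in F$ and $\psi_0\leq\psi_1$ in $\cP$. If $e_*$ is the identity on $\rH_*(D^F_c(\psi_0,\psi_1))$ for every $c>0$, then $D^F_c(\psi_0,\psi_1)$ is acyclic for every $c>0$.
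\end{lemma}

\begin{proof}
Let $\alpha\in\rH_k(D_c)$. As singular simplices have compact images, $\alpha$ is the image of a class $\alpha'\in\rH_k(D_{c'})$ for some $c'\in(0,c)$. Write $D:=D_{c'}$, and let $X_0\subset X_1$ be the corresponding sublevel sets.

The reflection $u_a\mapsto-u_a$ permutes the basis of $D$ freely, because a simplex fixed by it lies in $Z_a$. Let $\overline D$ be the quotient complex. We have the exact sequence
$$0\to\overline D\xrightarrow{\ \tau\ }D\xrightarrow{\ \pi\ }\overline D\to0,$$
where $\tau$ sends an orbit to the sum of its two elements. The map $e$ factors as $e=\bar e\circ\pi$. Since $e_*$ is the identity, $\pi_*$ is injective, and so $\tau_*=0$. Hence the connecting homomorphism $\partial_*:\rH_{n+1}(\overline D)\to\rH_n(\overline D)$ is onto for every $n$. Thus, for every $j$, we can write $\pi_*\alpha'=\partial_*^j\beta$.

Fix an orthonormal basis $(\xi_i)$ of $(H,\|\cdot\|_a)$ and set
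$$U_0:=\{u\in X_1:|\theta(u)|<R\},\qquad U_i:=\{u\in U_{i-1}:|\langle u_a,\xi_i\rangle_a|<1/j\},\quad i=1,\ldots,j.$$
As $X_1=X_0\cup U_0$, the class $\beta$ is carried by $U_0$.

We claim that, if a class of $\overline D$ is carried by $U_{i-1}$, then its image under $\partial_*$ is carried by $U_i$. Indeed, after subdividing, a representative can be lifted to a chain $z$ of $D$ each of whose simplices lies in $U_i$ or in $\{\langle u_a,\xi_i\rangle_a>0\}$. Then $\partial z=\tau z'$, where $z'$ represents the image under $\partial_*$. Every simplex occurs in $\tau z'$ together with its reflection, and the two cannot both lie in $\{\langle u_a,\xi_i\rangle_a>0\}$. So they lie in $U_i$, which proves the claim.

It follows that $\alpha'=\bar e_*\pi_*\alpha'$ is carried by $e(U_j)$. The set $U_0$ is bounded, so $(A_2)$ gives $\sup_{U_j}|u_a|_{2p}\to0$ as $j\to\infty$. For large $j$, the homotopy which shrinks the $a$-th component linearly to zero raises $\cJ_{\psi_0}$ and $\cJ_{\psi_1}$ by less than $c-c'$ on $e(U_j)$. Therefore $\alpha$ is carried by $Z_a$, that is, $\alpha=0$.
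\end{proof}

Let $\eps_0$ be as in Lemma \ref{lem:hopf}; it may be decreased at will. We shall reach a contradiction from the following hypothesis.
\begin{itemize}
\item[$(N)$] No fully nontrivial $u\in\cK$ satisfies, for each $i$, either $u_i\geq0$ or $\theta_i(u)\leq\eps_0$.
\end{itemize}
For $0\leq n\leq\ell$ and $F\subset\{1,\ldots,n\}$, consider the open subset of $Q$
$$V_n^F:=\{\theta\in Q:|\theta|<R,\ \ \theta_i>0\text{ for }i\leq n,\ \ \theta_i<\eps_0\text{ for }i\in F\}.$$

\begin{proposition}\label{prop:acyclic}
Assume $(N)$. If $F\subset\{1,\ldots,n\}$ and $\psi_0\leq\psi_1$ in $\cP$ coincide outside $V_n^F$, then $D^F_c(\psi_0,\psi_1)$ is acyclic for every $c>0$.
\end{proposition}

\begin{proof}
It suffices to treat the case in which $\phi:=\psi_1-\psi_0$ has compact support in $V_n^F$. To see this, take $C^1$-functions $h_m$ on $[0,\infty)$ which vanish near $0$, satisfy $0\leq h_m'\leq1$, and increase to the identity. Then $\psi_0+h_m\circ\phi\in\cP$, and $h_m\circ\phi$ has compact support in $V_n^F$. The set $\{\cJ_{\psi_1}<c\}$ is the increasing union of the open sets $\{\cJ_{\psi_0+h_m\circ\phi}<c\}$, and homology commutes with such unions.

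We argue by descending induction on $n$. Let $n=\ell$. By $(N)$, no $\cJ^F_\psi$ has a critical point with $\theta(u)\in V_\ell^F$. So we may proceed in small steps and apply Lemma \ref{lem:localization} with $\cO=\emptyset$.

Now let $n<\ell$ and assume the statement for $n+1$. Fix $F\subset\{1,\ldots,n\}$, and put $a:=n+1$ and $F':=F\cup\{a\}$.

\smallskip
1) \emph{If $E:=\mathrm{supp}\,\phi\subset V_n^{F'}$, then $D^{F'}_c(\psi_0,\psi_1)$ is acyclic for every $c>0$.}

Fix $c>0$ and $k\geq0$. By Lemma \ref{lem:borsuk} it is enough to show that $\rH_k(D^-)=0$. The set
$$K:=\{u\in\cK\cap Z_a:\theta(u)\in E,\ u_i\geq0\text{ for }i\notin F'\}$$
is compact and its elements satisfy \eqref{eq:hopf}. Choose $\chi\in C_c^1(V_n^{F'})$ with $\chi\geq0$ and $\chi=1$ near $E$, and put $\omega(\theta):=\theta_a\chi(\theta)$. This function vanishes outside $V_{n+1}^{F'}$. Let $\cV$ be a neighborhood of $K$ on which $\chi\circ\theta=1$.

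Given $\psi\in[\psi_0,\psi_1]$, fix $\sigma>0$ such that $\psi'+\sigma\omega\in\cP$ for all $\psi'\in\cP$ close to $\psi$. Let $\cW$ be given by Lemma \ref{lem:contraction}, and then $\cO$ by Lemma \ref{lem:projection}. As $\cK$ is compact, there is $\eps_1>0$ such that $\cO$ contains every nonzero critical point of $\cJ^{F'}_\psi$ for which $\theta(u)$ lies in
$$E_1:=\{\theta\in E:\theta_a\leq\eps_1\}.$$
Let $\psi'\leq\psi''$ in $\cP$ be sufficiently close to $\psi$ and coincide outside $E_1$. Consider the map induced by inclusion
$$\iota:\rH_k\big(D^{F'}_c(\psi',\psi'')\big)\to\rH_k\big(D^{F'}_c(\psi'+\sigma\omega,\psi''+\sigma\omega)\big).$$
By the induction hypothesis, $D^{F'}_c(\psi',\psi'+\sigma\omega)$ and $D^{F'}_c(\psi'',\psi''+\sigma\omega)$ are acyclic. So \eqref{eq:exact} shows that $\iota$ is an isomorphism.

Let $\alpha$ be a class in the domain of $\iota$. It is carried by $\cO$, by Lemma \ref{lem:localization}, and hence by $\cW$, by Lemma \ref{lem:projection}. The simplices of a representative and their faces form a finite complex $P$ of dimension at most $k$, which comes with a map $g:P\to\cW$. We deform $g$ as in Lemma \ref{lem:contraction}. By $(i)$, faces lying in some $Z_i$ remain there. By $(iii)$, points of $\{\cJ_{\psi'}<c\}$ remain in $\{\cJ_{\psi'+\sigma\omega}<c\}$, and likewise for $\psi''$. By $(ii)$, it follows that $\iota\alpha$ is carried by $\{u_a\geq0\}$. Therefore $\iota e_*\alpha=e_*\iota\alpha=\iota\alpha$, and so $e_*\alpha=\alpha$. We have shown that
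\begin{equation}\label{eq:thin}
\rH_k\big(D^{F'}_c(\psi',\psi'')^-\big)=0.
\end{equation}

By compactness of the segment $[\psi_0,\psi_1]$, the number $\eps_1$ and the required closeness can be chosen independently of $\psi$. Using a cut-off function of $\theta_a$, write $\phi=\phi_1+\phi_2$ with $\phi_1,\phi_2\geq0$, $\mathrm{supp}\,\phi_1\subset E_1$ and $\mathrm{supp}\,\phi_2\subset V_{n+1}^{F'}$. We proceed in small steps. The group $\rH_k(D^-)$ vanishes for the $\phi_1$-steps by \eqref{eq:thin}, and for the $\phi_2$-steps by the induction hypothesis. Hence it vanishes for the pair $(\psi_0,\psi_1)$.

\smallskip
2) \emph{If $\mathrm{supp}\,\phi\subset V_n^{F'}$, then $D^F_c(\psi_0,\psi_1)$ is acyclic.}

Let $e^+$ be the map which replaces $u_a$ by $u_a^+$. For every $\psi\in\cP$,
$$\cJ^{F'}_\psi\circ e^+\leq\cJ^F_\psi\qquad\text{and}\qquad\cJ^F_\psi\circ e=\cJ^{F'}_\psi.$$
So $e^+$ and $e$ induce chain maps $D^F\to D^{F'}\to D^F$, whose composition is induced by $e^+$. Replacing $u_a$ by $u_a^++t(u_a-u_a^+)$ gives a homotopy from the identity ($t=1$) to $e^+$ ($t=0$). It preserves each $Z_i$ and does not raise $\cJ^F_\psi$. Thus the identity of $\rH_*(D^F)$ factors through $\rH_*(D^{F'})$, which is zero by 1).

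\smallskip
3) Finally, let $\mathrm{supp}\,\phi\subset V_n^F$. With a cut-off function of $\theta_a$ we write $\phi=\phi_1+\phi_2$, where $\phi_1,\phi_2\geq0$, $\mathrm{supp}\,\phi_1\subset V_n^{F'}$ and $\mathrm{supp}\,\phi_2\subset V_{n+1}^F$. Once more we proceed in small steps. The complex $D^F$ is acyclic for the $\phi_1$-steps by 2), and for the $\phi_2$-steps by the induction hypothesis. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta<\eps$, and let $c$, $M$ and $E_0$ be as in Lemma \ref{lem:class}. For $R$ large enough there is $\psi\in\cP$ with $\psi\geq M$ on $E_0$, so that $D^\emptyset_c(0,\psi)$ is not acyclic. On $\cK$ we have $\|u_i\|_i^2\leq C\theta_i(u)$. Hence we may choose $\eps_0$ so that $\theta_i(u)\leq\eps_0$ implies $\|u_i\|_i<\eps$.

If $(N)$ were true, Proposition \ref{prop:acyclic} with $n=0$ and $F=\emptyset$ would imply that $D^\emptyset_c(0,\psi)$ is acyclic. So $(N)$ is false, and this gives the required solution.
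\end{proof}

\section{Nonnegative solutions}\label{sec:nonnegative}

For a solution $u$ of \eqref{eq:system} we write $W_i:=\sum_j\beta_{ij}|u_j|^p$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $A:=-\Delta+\lambda_1$ and let $u$ be a nonnegative fully nontrivial solution. We begin with a comparison principle of the type found in \cite{bo}: for $\tau>0$,
\begin{equation}\label{eq:comparison}
W_j\geq0\ \text{ and }\ W_i\leq\tau W_j\qquad\Longrightarrow\qquad u_i\leq\tau^{\frac1{2-p}}u_j.
\end{equation}
Indeed, Hopf's lemma gives $u_j\geq\mu\dd$ for some $\mu>0$, so $t:=\sup_\o u_i/u_j$ is finite. Then
$$Au_i=W_iu_i^{p-1}\leq\tau t^{p-1}W_ju_j^{p-1}=\tau t^{p-1}Au_j.$$
As $A$ is coercive, $u_i\leq\tau t^{p-1}u_j$. Hence $t\leq\tau t^{p-1}$, which proves \eqref{eq:comparison}.

Now fix a small $\eps>0$, depending only on $p$, and let $B$ be any symmetric matrix close enough to
$$\begin{pmatrix}\eps^2&\eps&-1\\ \eps&1&1\\ -1&1&1\end{pmatrix}.$$
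Comparing the first two rows we see that $W_2\geq0$ and $W_1\leq2\eps W_2$. So \eqref{eq:comparison} gives $u_1\leq(2\eps)^{1/(2-p)}u_2$. As $\eps$ is small, this implies that $0\leq W_2\leq2W_3$. Using \eqref{eq:comparison} again we get $u_2\leq2^{1/(2-p)}u_3$. Consequently,
$$W_1\leq2\eps u_2^p-\tfrac12u_3^p\leq\big(2^{\frac2{2-p}}\eps-\tfrac12\big)u_3^p\leq0.$$
Then $\|u_1\|_1^2=\io W_1u_1^p\leq0$, contradicting $u_1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
We use Section \ref{sec:variational} with $F=\emptyset$. Let $c$, $M$ and $E_0$ be as in Lemma \ref{lem:class}, and set $M_3^2:=\frac{2p}{p-1}(c+M+1)$. Choose $r$ such that $E_0$ and $\theta(\{\|u\|\leq M_3\})$ are contained in $\{|\theta|<r\}$. A logarithmic cut-off provides a compactly supported $\psi_1\in C^1(Q)$ with
$$0\leq\psi_1\leq M,\qquad\psi_1=M\ \text{ on }\{|\theta|\leq r\},\qquad|\theta|\,|\nabla\psi_1(\theta)|\leq1.$$
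Take $\delta$ and $R$ so large that $\psi_1\in\cP$.

If $\psi\in[0,\psi_1]$ and $u$ is a critical point of $\cJ_\psi$ at the level $c$, then
$$c=\cJ_\psi(u)-\tfrac1{2p}\cJ_\psi'(u)u=\tfrac{p-1}{2p}\|u\|^2+\theta(u)\cdot\nabla\psi(\theta(u))-\psi(\theta(u)).$$
Hence $\|u\|\leq M_3$ and $\nabla\psi(\theta(u))=0$. So $u$ is a nonnegative solution of \eqref{eq:system} with the matrix $B$ itself. Suppose that no such solution is fully nontrivial.

Since $p>2$, there is $\eps>0$ such that, for all $\psi\in\cP$,
$$\partial_i\cJ_\psi(u)u_i\geq\|u_i\|_i^2-C\|u_i\|_i^p\geq0\qquad\text{if }\|u\|<M_3+1\text{ and }\|u_i\|_i\leq2\eps.$$
Let $\cO_i:=\{u:\|u\|<M_3+1,\ \|u_i\|_i<\eps\}$. All the critical points considered above lie in $\cO:=\bigcup_i\cO_i$. We pass from $0$ to $\psi_1$ in small steps. By Lemma \ref{lem:localization} and subdivision, every homology class of a step is represented by simplices each of which lies in some $\cO_i$.

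Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\eps]$ and to $0$ on $[2\eps,\infty)$. The homotopy
$$u_i\mapsto\big(1-t\zeta(\|u_i\|_i)\big)u_i,\qquad i=1,\ldots,\ell,\quad t\in[0,1],$$
does not raise any $\cJ_\psi$ on $\cO$. It preserves each $Z_i$ and pushes $\cO_i$ into $Z_i$. So every step is acyclic, and therefore $D^\emptyset_c(0,\psi_1)$ is acyclic. This contradicts Lemma \ref{lem:class}.
\end{proof}

\section{Least energy solutions}\label{sec:least}

We use two facts from \cite{cp}, numbered as in the arXiv version. Let $p<2$ and let $u$ be a least energy block-wise nontrivial solution.
\begin{itemize}
\item By \cite[Lemma 2.2$(ii)$]{cp}, $\|u\|^2\leq C_1\beta_*^{-1/(p-1)}$, with $C_1$ independent of $B$.
\item By \cite[Lemmas 3.1 and 3.3]{cp}, if $u_i=0$ and $\vp\in H$, one can insert $\eps\vp$ as the $i$-th component and rescale the blocks so as to satisfy the Nehari identities. This changes the energy by $-\frac{\eps^p}p\io W_i|\vp|^p+o(\eps^p)$.
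\end{itemize}
In \cite{cp} the second fact is applied to a single test function. The gain below comes from using all of them.

\begin{proof}[Proof of Theorem \ref{thm:least}]
Suppose that $u_i=0$ for some $i\in I_h$. Then $n:=|I_h|-1\geq1$. By minimality, $\io W_i|\vp|^p\leq0$ for every $\vp\in H$. So $W_i\leq0$ a.e.\ in $\o$. Setting $\Theta:=\sum_{j\in I_h}|u_j|^p$ and $b:=\min_{j\in I_h,\,j\neq i}\beta_{ij}$, we obtain
$$b\,\Theta\leq\sum_{k\notin I_h}|\beta_{ik}|\,|u_k|^p.$$
Let $S>0$ be such that $S|v|_{2p}^2\leq\|v\|_j^2$ for all $v\in H$ and all $j$. Taking $L^2$-norms we get
\begin{equation}\label{eq:upper}
b\,|\Theta|_2\leq(C_1/S)^{p/2}\,\beta_*^{-\frac p{2(p-1)}}\sum_{k\notin I_h}|\beta_{ik}|.
\end{equation}
On the other hand, the Nehari identity for the block $I_h$ and $(B_1)$ give $\sum_{j\in I_h}\|u_j\|_j^2\leq\beta^h|\Theta|_2^2$. At most $n$ components of this block are nonzero, so
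$$0<|\Theta|_2\leq S^{-p/2}\sum_{j\in I_h}\|u_j\|_j^p\leq S^{-p/2}n^{\frac{2-p}2}(\beta^h)^{p/2}|\Theta|_2^p.$$
Therefore
$$|\Theta|_2\geq(S/\beta^h)^{\frac p{2(p-1)}}\,n^{-\frac{2-p}{2(p-1)}}.$$
Together with \eqref{eq:upper}, this contradicts \eqref{eq:B2'} with $C:=(C_1/S)^{p/2}S^{-\frac p{2(p-1)}}$.
\end{proof}

\end{document}
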